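\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\inte}{\operatorname{int}}

\title{A short proof of the classification of explosions in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An {\it explosion} is the sudden appearance of chain recurrent points
as a parameter varies. Sander and Yorke traced generic explosions of
interval maps to tangencies and saddle node bifurcations, using the
classification of $\omega$-limit sets. We give a short proof that uses
only compactness and the intermediate value theorem. Like theirs, it
requires the absence of wandering intervals. This generic condition is
missing from their stated hypotheses, and we show by an example that the
theorem is false without it. We also reprove their criterion for a
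tangency to cause an explosion.
\end{abstract}

\section{Introduction}

In a one-parameter family of maps, recurrence can appear all at once in
a region that had none. Newhouse and Palis~\cite{NP} conjectured that,
for generic families of planar diffeomorphisms, such an {\bf explosion}
always comes from a saddle node or a tangency. Sander and
Yorke~\cite{SY} treated the corresponding question for interval maps.
Their proof runs through the possible $\omega$-limit sets of an
explosion point: periodic orbits, cycles of intervals, subsets of basic
sets, and solenoids. It depends on Blokh's spectral
decomposition~\cite{Blokh} and on the density of periodic points near
its pieces.

We replace all of this by one lemma, proved by looking at the last
moment at which a chain is well inside an invariant set. Hypotheses
H1--3 below are those of~\cite{SY}; they are recalled, with the other
terms, in Section~\ref{S:def}. The second theorem is the main one.

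\begin{theorem}[Explosions at tangencies]\label{T:tangency}
Assume H1--3. A homoclinic orbit to a hyperbolic repelling fixed point
of $f_{\lambda_0}$ contains an explosion point if and only if it is an
isolated crossing orbit.
\end{theorem}

\begin{theorem}[General explosion classification]\label{T:general}
Assume H1 and H3. Let $(x,\lambda_0)$ be an explosion point such that
$x$ lies in no wandering interval of $f_{\lambda_0}$. Then the chain
component of $x$ contains a saddle node orbit or a homoclinic tangency
point.
\end{theorem}

The proviso on wandering intervals is not among the hypotheses
of~\cite{SY}, but the proof there uses it twice. It takes solenoidal
sets to be nowhere dense, which Blokh asserts for maps without wandering
intervals~\cite[\S1.6]{Blokh}. It also takes the limit set of a point in
a gap of a basic set to be periodic whenever it lies in the basic set,
which fails for a wandering gap. No proof can do without such a proviso:

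\begin{theorem}[An explosion in a wandering interval]\label{T:example}
There is a family satisfying H1--3 with an explosion point
$(x,\lambda_0)$ such that $f_{\lambda_0}$ has no tangency point and all
of its periodic orbits are hyperbolic.
\end{theorem}

For generic families the proviso costs nothing. A $C^\infty$ interval
map has no wandering interval if at each critical point some derivative
is nonzero~\cite{MMS}, \cite[Ch.~IV]{MS}. In a generic $C^\infty$ family
this holds at every parameter, since by transversality the three
equations $f_\lambda'(y)=f_\lambda''(y)=f_\lambda'''(y)=0$ have no
common solution. This remark is not used in the proofs of the three
theorems.

Section~\ref{S:def} fixes the terminology. Theorems~\ref{T:tangency},
\ref{T:general} and~\ref{T:example} are proved in
Sections~\ref{S:homo}, \ref{S:main} and~\ref{S:example}. A reader who
wants only the main theorem can pass from Lemma~\ref{L:closing} straight
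to Section~\ref{S:main}.

\section{Basic definitions}\label{S:def}

Let $f$ be a $C^1$ map of a compact interval $I$ into itself. Interiors
and boundaries are taken in $\mathbb R$.

\begin{definition}[Chains]
An {\bf $\epsilon$-chain} from $z_0$ to $z_n$ is a sequence
$z_0,\dots,z_n$, $n\ge1$, with $|f(z_{j-1})-z_j|<\epsilon$ for each $j$.
The {\bf chain component} of $x$ consists of the points $y$ for which
there are $\epsilon$-chains from $x$ to $y$ and back for every
$\epsilon>0$. If it contains $x$, then $x$ is {\bf chain recurrent}.
\end{definition}

A chain component $C$ is compact, and $f(C)\subset C$. We use two more
immediate consequences of continuity.
\begin{itemize}
\item[(C)] If $a,b\in C$ and $y_n$ lies on a $1/n$-chain from $a$ to
$b$, then every limit point of $(y_n)$ is in $C$.
\item[(T)] Call a compact set $T$ a {\bf trap} if $f(T)\subset\inte T$,
extending $f$ by constants outside $I$ if necessary. Sufficiently fine
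chains cannot leave a trap. So a point outside $T$ whose orbit enters
$T$ is not chain recurrent.
\end{itemize}

A point $p$ of period $m$ is {\bf repelling} if
$|f^{2m}(y)-p|>|y-p|$ for all $y\ne p$ near $p$. Its orbit then contains
no critical point, and $f^{2m}$ is increasing near $p$. Hence:
\begin{itemize}
\item[(R)] For small $r$, if $|f^j(y)-f^j(p)|\le r$ for all $j\ge0$,
then $y=p$.
\end{itemize}

\begin{definition}[Unstable manifolds and tangencies]
For repelling $p$ and small $\delta>0$, let $V^-=[p-\delta,p]\cap I$ and
$V^+=[p,p+\delta]\cap I$. The {\bf unstable manifold} $W(p)$ is the
union of the two branches $W^\pm=\bigcup_{n\ge0}f^n(V^\pm)$. A
{\bf tangency point} is a critical point $w$ in some $W(p)$ whose orbit
lands on a repelling periodic point $q$. It is {\bf homoclinic} if
$w\in W(q)$.
\end{definition}

We have $f^{2m}(V^\pm)\supset V^\pm$, and every neighborhood of $p$ in
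$V^\pm$ has an iterate covering $V^\pm$. So $W^\pm$ is a finite union of
intervals, does not depend on $\delta$, and satisfies $f(W^\pm)=W^\pm$.

\begin{definition}[Wandering intervals]
A nondegenerate interval is {\bf wandering} if its iterates are pairwise
disjoint and do not converge to a periodic orbit.
\end{definition}

Now let $f_\lambda$ be a family, let $\lambda_0$ be an interior
parameter, and write $f=f_{\lambda_0}$.

\begin{definition}[Explosions]
The pair $(x,\lambda_0)$ is an {\bf explosion point} if $x$ is chain
recurrent for $f$, while some fixed neighborhood of $x$ is free of chain
recurrent points of $f_\lambda$ for all $\lambda$ near $\lambda_0$ on
one side.
\end{definition}

A hyperbolic periodic endpoint of $I$ could vanish merely by leaving
$I$. As in~\cite{SY}, where hyperbolic periodic points are taken to
persist, we do not count it as an explosion point. The hypotheses are as
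follows.

\begin{enumerate}
\item[\bf H1] The maps $f_\lambda:I\to I$ form a $C^1$ family of $C^2$
maps.
\item[\bf H2] The map $f$ is constant on no interval.
\item[\bf H3] Counting non-hyperbolic periodic orbits and tangency
points together, $f$ has at most one, and it unfolds generically. Thus a
non-hyperbolic orbit is a saddle node (multiplier $1$) or a period
doubling (multiplier $-1$). At a tangency $f^L(w)=q$, the extreme value
of $f_\lambda^L$ near $w$ passes from one side of the continuation
$q_\lambda$ to the other.
\end{enumerate}

The parameter enters the proof of Theorem~\ref{T:general} only through
the next lemma.

\begin{lemma}\label{L:reduce}
Assume H1 and H3. Let $(x,\lambda_0)$ be an explosion point, with $x$
not on a saddle node orbit. Then $x$ is not in the closure of the
periodic points of $f$. Every periodic point in its chain component is
repelling or is a saddle node.
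\end{lemma}

\begin{proof}
A periodic point in $\inte I$ with multiplier other than $1$ persists
under perturbation. So $x$ is not periodic, and by H3 only finitely many
periodic points lie near it. This proves the first claim.

Let $p$ have period $m$ and be neither repelling nor a saddle node. We
claim that $g=f^m$ has arbitrarily small traps around $p$. This is clear
if $|g'(p)|<1$. If $g'(p)=-1$, then $g$ exchanges the two sides of $p$,
so $g^2(y)\le y$ for some $y>p$ arbitrarily near $p$. The other fixed
points of $g^2$ nearby are hyperbolic, so we may take $g^2(y)<y$. Then
$[z,y]$ is a trap for $z$ slightly below $g(y)$. It follows that the
chain component of $p$ is its orbit, which does not contain $x$.
\end{proof}

\section{Explosions at homoclinic tangencies}\label{S:homo}

We start with the usual covering argument near a homoclinic point;
compare~\cite{Block,SY}.

\begin{lemma}\label{L:closing}
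Let $p$ be repelling, $z\in\inte V^\pm$, and $f^k(z)=p$. Suppose that
$f^k$ maps no neighborhood of $z$ into $V^\mp$, as is the case when
$(f^k)'(z)\ne0$. Then the forward orbit of $z$ lies in the closure of
the periodic points.
\end{lemma}

\begin{proof}
Let $J\subset V^\pm$ be a small closed interval around $z$. Then
$f^k(J)$ contains a neighborhood of $p$ in $V^\pm$, so a later iterate
of $J$ covers $V^\pm\supset J$. Thus $J$ contains a periodic point.
Finally, the closure of the periodic points is forward invariant.
\end{proof}

For the rest of this section $p$ is a fixed point, as in hypothesis H4
of~\cite{SY}. The word ``isolated'' is not defined in~\cite{SY}; the
meaning below matches the cases treated there.

\begin{definition}[Crossing orbits]
A {\bf homoclinic orbit} is a nonconstant sequence $(z_{-k})_{k\ge0}$
with $z_0=p$, $f(z_{-k-1})=z_{-k}$ and $z_{-k}\to p$. It is
{\bf crossing} if, for all large $k$, $f^k$ maps a neighborhood of
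$z_{-k}$ into whichever of $V^-,V^+$ does not contain $z_{-k}$. It is an
{\bf isolated crossing orbit} if it has a point $y\ne p$ such that every
homoclinic orbit through $y$ is crossing.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{T:tangency}]
By Lemmas~\ref{L:reduce} and~\ref{L:closing}, neither $p$ nor any point
of a non-crossing orbit is an explosion point. This proves necessity.

For sufficiency we follow the idea of~\cite{SY} and turn one branch into
a trap. Let $y$ be as in the definition. A crossing orbit contains a
critical point, which by H3 is the only tangency point $w$; moreover all
periodic orbits are hyperbolic. The predecessors of $y$ share its
defining property, so we may assume that $y$ equals or precedes $w$. We
show that any such $y$ is an explosion point. It is chain recurrent
because it is homoclinic.

Let $L$ be least with $f^L(w)=p$. Since the orbit has no other critical
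point, $f^L$ has a local extremum at $w$, say a maximum. By H2, a
homoclinic orbit through $y$ that visits $V^-$ infinitely often is not
crossing. Hence $y\in W^+\setminus W^-$. So the interval $W^-$ has right
endpoint $p$, and $f'(p)>1$. Let $l$ be its left endpoint. If
$l\notin W^-$, then $f(W^-)=W^-$ forces $f(l)=l$. Thus $y\notin[l,p]$.

Take $\lambda$ close to $\lambda_0$ on the side where
$f_\lambda^L<p_\lambda$ near $w$. If $u\in(l,p)$ and $f^j(u)=p$, then
$f^j$ has a local maximum at $u$. So the orbit of $u$ passes through
$w$, and $f_\lambda^j<p_\lambda$ near $u$. Also $f_\lambda$ is
increasing near $p$. By compactness, for any fixed $c\in(l,p)$ and
$\lambda$ close enough,
\begin{equation}\label{E:below}
f_\lambda<p_\lambda\quad\text{and}\quad f_\lambda^2<p_\lambda
\quad\text{on }[c,p_\lambda).
\end{equation}
We claim that there is $a=a(\lambda)$, as close to $l$ as we wish, with
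\begin{equation}\label{E:trap}
a<f_\lambda<p_\lambda\quad\text{on }[a,p_\lambda).
\end{equation}

If $f(l)=p$, fix $c$ slightly above $l$. By~\eqref{E:below}, $f_\lambda$
maps $[c,p_\lambda)$ onto an interval $[l_\lambda,p_\lambda)$ on which
$f_\lambda<p_\lambda$, and $l_\lambda\to l$. Take $a$ just below
$l_\lambda$. The lower bound in~\eqref{E:trap} holds on $[a,c]$ because
$f_\lambda$ is close to $p$ there.

Suppose $f(l)<p$. If $l$ were a repelling fixed point, then $f>l$ on
$(l,p]$, as there is no second tangency. Then $[l+\eta,p]$ would be
forward invariant for small $\eta>0$ and would contain $W^-$, which is
impossible. So $f(l)>l$, or $l$ is an attracting fixed point. Either
way~\eqref{E:trap} holds for a fixed $a$ slightly below $l$.

By~\eqref{E:trap}, $[a,b]$ is a trap for $f_\lambda$ whenever
$b<p_\lambda$ is close enough to $p_\lambda$. Every point of a small
fixed neighborhood of $y$ lies outside these traps and, after passing
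near $w$, enters one. By~(T) it is not chain recurrent.
\end{proof}

\begin{remark}
As noted in~\cite{SY}, heteroclinic cycles add nothing. A connection
from $q$ to $q'$ without critical points gives $W(q)\supset W(q')$, so a
tangency that is the only one in its cycle is homoclinic.
\end{remark}

\section{General explosion classification}\label{S:main}

By Lemma~\ref{L:reduce}, we must understand chain recurrent points away
from the periodic points. Block and Franke~\cite{BF} showed that there
are none when the periodic points form a closed set, and Block and
Coppel~\cite{BC} give the general theory. For nonwandering points the
question was studied by Young~\cite{Young}, Nitecki~\cite{Nitecki} and
Blokh~\cite{Blokh}.

Sander and Yorke observed that chains escape from an invariant interval
through a periodic endpoint, which they call a barricade, and they
applied this to unstable manifolds. The next lemma sharpens their
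observation. The set need not be closed, and the critical point is found
inside the chain component, whatever the limit sets may be. The proof is
a last exit argument of the kind used for the Butler--McGehee lemma
(see~\cite{HSZ}).

\begin{lemma}[Last exit]\label{L:exit}
Let $C$ be a chain component whose periodic points are all repelling.
Let $U\subset I$ be a finite union of intervals such that
$f(U)\subset U$ and $\inte U$ meets $C$. Then either $C\subset f(U)$, or
$C\cap U$ contains a critical point with finite orbit.
\end{lemma}

\begin{proof}
Let $a\in C\cap\inte U$, and suppose that $b\in C\setminus f(U)$. For
small $r>0$ the compact set
\[
D=\{y\in U:\operatorname{dist}(y,\partial U)\ge r\}
\]
contains $a$. For each $n$ take a $1/n$-chain from $a$ to $b$. Let $y_n$
be its last point in $D$, not counting the final point, and let
$k_n\ge1$ be the number of steps that remain. Pass to a subsequence
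along which $y_n\to y$ and $k_n$ is constant or tends to infinity.
By~(C), $y\in C\cap D$.

For fixed $j$, the $j$th point after $y_n$ tends to $f^j(y)$. If $k_n=k$
were constant, we would get $b=f^k(y)\in f(U)$. So $k_n\to\infty$, and
each $f^j(y)$ with $j\ge1$ is a point of $C\cap U$ that is a limit of
points outside $D$. It is therefore within $r$ of some
$e_j\in\partial U$, and
\[
|f(e_j)-e_{j+1}|\le(1+\max|f'|)\,r .
\]
The set $\partial U$ is finite. So if $r$ was chosen small enough, then
$e_j\in C$ and $f(e_j)=e_{j+1}$ for all $j$, and~(R) holds at every
periodic point of $C\cap\partial U$. The sequence $(e_j)$ ends in a
periodic orbit, and~(R) gives $f^j(y)=e_j$ for large $j$.

Thus the orbit of $y$ is finite, starts in $\inte U$ and ends in
$\partial U$. Its last point $w$ in $\inte U$ is critical, since
otherwise $f(U)\subset U$ would contain a neighborhood of $f(w)$.
\end{proof}

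\begin{lemma}\label{L:unstable}
Let $C$ be as in Lemma~\ref{L:exit}, and let $p\in C$ be periodic. Then
either $C\subset W(p)$, or $C\cap W(p)$ contains a tangency point.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:exit} to $U=W(p)$, whose interior contains $p$ unless
$p\in\partial I$. In that case we may assume that $C$ has a point $b$
off the orbit of $p$. On finer and finer chains from $p$ to $b$, take
the first point at distance at least $r$ from the orbit. Using~(C) and
letting $r\to0$, we see that $C$ accumulates on the orbit, and hence on
$p$. So again $\inte W(p)$ meets $C$.
\end{proof}

We now apply Lemma~\ref{L:exit} once more, to the orbits of the two
sides of the explosion point. The sign argument in Case~2 is
Sharkovskii's; see~\cite[\S1.1]{Blokh} and also~\cite{CH}.

\begin{proof}[Proof of Theorem~\ref{T:general}]
Let $C$ be the chain component of $x$, and assume that it contains no
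saddle node. By Lemma~\ref{L:reduce}, all periodic points of $C$ are
repelling, and $x$ has an interval neighborhood $N$ in $I$ without
periodic points.

Suppose that $C$ contains no tangency point. By Lemma~\ref{L:unstable},
$C\subset W(p)$ for every periodic $p\in C$. So no critical point in $C$
has a finite orbit, for it would be a tangency point.

{\it Case 1: the orbit of $x$ is finite.} It lands on a periodic point
$p\in C$. Since $x\in W(p)$, it is an iterate of some
$z\in\inte V^\pm$. This $z$ lies in $W(p)$ and lands on $p$, so it
belongs to $C$, and its orbit has no critical point. By
Lemma~\ref{L:closing}, $N$ contains a periodic point, a contradiction.

{\it Case 2: the orbit of $x$ is infinite.} By~(R), it does not converge
to a periodic orbit. By symmetry assume $x\ne\max I$, and take
$J=[x,x+\eta]\subset N$ with $\eta>0$. Since $J$ is not wandering, two
of its iterates meet. So $U=\bigcup_{n\ge0}f^n(J)$ is a finite union of
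intervals, and the infinite orbit of $x$ meets $\inte U$.
Lemma~\ref{L:exit} gives $x\in f(U)$. That is,
\[
f^n(u)=x<u\quad\text{for some }u\in J\text{ and }n\ge1 .
\]
For each $k\ge1$, the sign of $f^k(y)-y$ is constant on $N$. It is
negative for $k=n$. If it is negative for $k$, then
$f^{k+n}(u)=f^k(x)<x<u$, so it is negative for $k+n$. Hence it is
negative for all multiples of $n$, and in particular $x\ne\min I$. The
same argument on the left of $x$ gives $m\ge1$ such that the sign is
positive for all multiples of $m$. Taking $k=mn$ gives a contradiction.

So $C$ contains a tangency point $w$, which lands on a periodic point
$q\in C$. By H3 there is no other tangency point, so both alternatives
of Lemma~\ref{L:unstable} give $w\in W(q)$. The tangency is homoclinic.
\end{proof}

\section{An explosion in a wandering interval}\label{S:example}

Smooth maps with wandering intervals are well known~\cite{Hall,MiS}. We
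adapt the standard self-similar period doubling construction by adding
at each scale a spike that leads back to the previous scale.

\begin{proof}[Proof of Theorem~\ref{T:example}]
{\it The model map.} Put $I=[-80,80]$, $S=[-10,10]$, $N=[2,3]$,
$A=[7,9]$, $\beta(u)=4+u/1000$, and
\[
Y=(N/10)\cup\beta(A)\cup A\cup[70,80].
\]
Choose an even $C^\infty$ map $g:I\to I$ such that:
\begin{enumerate}
\item[(i)] $g=\beta(8)$ on $[0,1]$, $g=8$ on $[10,80]$, and
$g(\beta(u))=u/10$ for $u\in I$;
\item[(ii)] $g(N)\subset\inte(N/10)$, $g([7,10])\subset\inte A$, and
$|g'|<1$ on $A$;
\item[(iii)] $g([5,6])\supset[20,60]$, and $|g(y)|<9$ unless $5<|y|<6$;
\item[(iv)] on $[1,10]$, $g$ is constant on no interval, and $|g'|>1$
wherever $|g|\notin Y$.
\end{enumerate}
To obtain $g$, first define it on $[0,1]$, $N$, $\beta(I)$, $[7,80]$,
and on a short interval in $(5,6)$ where its values are near $75$. At
the ends of these pieces $|g|\in\inte Y$. Join consecutive pieces by a
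graph that stays near the two end values except along one steep segment,
placing the two segments that approach $75$ inside $(5,6)$. Let
$\tilde g$ be a smooth even map with $|\tilde g|\le9$ that equals $g$
unless $5<|y|<6$.

{\it The family.} On the even $C^2$ maps $h:I\to I$ that equal $8$
outside $S$, define
\[
\mathcal Dh(y)=\beta(h(10y))\ \text{ for }|y|\le1,\qquad
\mathcal Dh(y)=g(y)\ \text{ for }|y|\ge1 .
\]
The operator $\mathcal D$ preserves this space and contracts $C^2$
distances by the factor $1/10$. Let $F$ be its fixed point. Note that
$\mathcal D$ sends the constant $8$ to $g$. Let $h_t$, $0\le t\le1$, run
smoothly along the straight segment from $8$ to $\tilde g$ and then
along the one from $\tilde g$ to $g$, pausing at the ends of each. Set
$h_{t+1}=\mathcal Dh_t$. Then $h_t-F$ and $\partial_th_t$ are
$O(10^{-t})$ in the $C^2$ norm.

Take a smooth even $\psi:I\to[0,1)$ that vanishes on $S$ and is strictly
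increasing on $[10,80]$. Define $f_\lambda=h_t+\psi$ for
$\lambda=-2^{-t}$, $t\ge1$, and $f_\lambda=f=F+\psi$ for $\lambda\ge0$.
The estimate above gives H1. We take $\lambda_0=0$.

{\it No point of $N$ is chain recurrent for $\lambda<0$.} Call $h$ good
if it has a trap $T$ with $N\subset T\subset S$. In that case choose a
compact $T'\subset\inte T$ with $h(T)\subset\inte T'$. Then
\[
T^*=(T/10)\cup\beta(T')\subset S
\]
is a trap for $\mathcal Dh$ that misses $N$ and contains $g(N)$ in its
interior. So $\mathcal Dh$ is good, with trap $T^*\cup N$. The maps on
the first segment are good, with $T=S$. The trap $T^*\cup N$ so obtained
for $g=\mathcal D8$ serves for the whole second segment. By induction
every $h_t$ is good. For $t\ge1$, the map
$f_\lambda=\mathcal Dh_{t-1}+\psi$ therefore sends $N$ into a trap that
misses $N$, and~(T) applies.

{\it Every point of $N$ is chain recurrent for $f$.} For $u\in S$ we
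have $f(u/10)\in S$ and $f^2(u/10)=f(u)/10$. By induction on $k$,
\begin{equation}\label{E:scale}
f^{2^k}(10^{-k}u)=10^{-k}f(u)\qquad(u\in S,\ k\ge0),
\end{equation}
with all earlier iterates in $S$. Define $G$ on $S\setminus\{0\}$ by
$G(10^{-k}u)=10^{-k}g(u)$ for $1<|u|\le10$. By~\eqref{E:scale}, each
branch of $G$ is an iterate of $f$. By (ii) and (iii),
\[
G(10^{-k}N)\subset10^{-k-1}N,\qquad
G(10^{-k-1}[2,6])\supset10^{-k}[2,6].
\]
So both the forward orbit and the iterated preimages of any $x\in N$
accumulate at $0$, and $x$ is chain recurrent. Thus $(5/2,0)$ is an
explosion point.

{\it The hypotheses.} H2 follows from (iv), \eqref{E:scale} and the
choice of $\psi$. Each $10^{-k}A$ is contracted into itself by $G$, and
so lies in the basin of a hyperbolic attracting orbit. These basins also
contain $I\setminus S$ and each $10^{-k}\beta(A)$. Points of $10^{-k}N$
have infinite orbits, and so does $0$, by~\eqref{E:scale} and
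$f(0)\ne0$. Since $f$ is even, a finite orbit outside these basins stays
in $S\setminus\{0\}$ and avoids all the sets $\pm10^{-k}Y$. By (iv),
$|G'|>1$ at each of its points. Hence it contains no critical point of
$f$, and it ends in a hyperbolic repelling orbit. So all periodic orbits
are hyperbolic and there is no tangency point. In particular H3 holds.
\end{proof}

\end{document}
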